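\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
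\newcommand{\three}{\ensuremath{(\mathrm{iii})}}

\begin{document}

\title{Crepant resolutions of quiver varieties of O'Grady type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective crepant resolutions of all affine cones that are quiver varieties of O'Grady type. These ten-dimensional singularities admit a symplectic resolution, but not one given by variation of GIT quotient. We show that adjoining the exceptional divisor of O'Grady's blow-up turns the linearisation map into an isomorphism, and we compute Namikawa's hyperplane arrangement and the movable cone in terms of the root system of the quiver. In general there are crepant resolutions that cannot be obtained by varying the stability parameter and then blowing up the singular locus. We give a necessary and sufficient condition for such resolutions to exist.
\end{abstract}

\maketitle

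\section{Introduction}

Quiver varieties supply the local models for moduli spaces of sheaves on symplectic surfaces, and they form one of the largest known classes of symplectic singularities. Let $Q$ be a finite quiver with vertex set $I$, where loops are allowed, and let $\alpha$ be a dimension vector with $\alpha_i>0$ for all $i$. The group $G:=\prod_i\GL(\alpha_i)/\C^\times$ acts on the space of representations of the doubled quiver with moment map $\mu$. Each element $\theta$ of $\Theta:=\{\theta\in\Q^I\mid\theta(\alpha)=0\}$ determines a quiver variety
\[
\M_\theta:=\mu^{-1}(0)\git_\theta\,G
\]
that is projective over the affine cone $Y:=\M_0$. We assume that $\mu^{-1}(0)$ contains a simple representation, which is Crawley-Boevey's condition $\alpha\in\Sigma_0$.

Write $\langle-,-\rangle$ for the \emph{negative} of the symmetrised Ringel form. Bellamy and Schedler~\cite{BS} proved that $Y$ has a projective crepant resolution in exactly two cases. In the first, $\alpha$ is indivisible and $\M_\theta$ is smooth for generic $\theta$. In the second,
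\[
\alpha=2\beta\quad\text{with}\quad\langle\beta,\beta\rangle=2,
\]
and we say that $\alpha$ is of \emph{O'Grady type}. Then $\dim Y=10$, and for generic $\theta$ the variety $\M_\theta$ has the same singularities as the moduli spaces studied by O'Grady~\cite{OG}. The blow-up $X_\theta\to\M_\theta$ of the reduced singular locus is a crepant resolution, as in the work of Kaledin, Lehn and Sorger~\cite{KL,LS}.

When $\alpha_i=1$ for some $i$, Bellamy, Craw and Schedler~\cite{BCS} showed that the linearisation map $\Theta\to N^1(\M_\theta/Y)$ is an isomorphism, and that every projective crepant resolution of $Y$ is a quiver variety. They single out O'Grady type as the exception to their statement on the linearisation map. Here we find all projective crepant resolutions in that case. In particular, we decide when the blow-ups $X_\theta$ exhaust them.

\subsection{The main result}
Let $\alpha=2\beta$ be of O'Grady type. A \emph{root plane} is a subspace $P=\Q\beta+\Q\gamma$ of $\Q^I$, where $\gamma\neq\beta$ and both $\gamma$ and $\alpha-\gamma$ are positive roots. The hyperplanes $P^\perp\subset\Theta$ are the GIT walls.

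We say that $P$ has \emph{type $0$} if $\beta$ is not a sum of two positive roots in $P$, and in this case we put $\gamma_1:=\gamma$. Otherwise, every positive root in $P$ is a nonnegative integer combination of two positive roots $\gamma_1,\gamma_2\in P$, and there are four possibilities (see Lemma~\ref{lem:types}). To each type we attach a set of \emph{slopes}:
\begin{equation}\label{eqn:table}
\begin{array}{c|ccc|c|l}
\text{type}&\langle\gamma_1,\gamma_1\rangle&\langle\gamma_1,\gamma_2\rangle&\langle\gamma_2,\gamma_2\rangle&\beta&\text{slopes}\\ \hline
0&&&&&0\\
\mathrm{I}&0&2&-2&\gamma_1+\gamma_2&0,\ \pm2\\
\mathrm{II}&-2&3&-2&\gamma_1+\gamma_2&\pm1,\ \pm3\\
\mathrm{III}&0&1&-2&2\gamma_1+\gamma_2&0,\ \pm1,\ \pm3\\
\mathrm{IV}&0&1&0&\gamma_1+\gamma_2&0,\ \pm2
\end{array}
\end{equation}

\begin{defn}\label{def:A}
The arrangement $\cA$ in $\Theta\oplus\Q=\{(\eta,t)\}$ consists of the hyperplane $t=0$ and the hyperplanes $\eta(\gamma_1)=ct$, for every root plane $P$ and every slope $c$ of $P$. The following members of $\cA$ are called \emph{divisorial}:
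\begin{itemize}
\item the hyperplane $t=0$;
\item all hyperplanes attached to root planes of types III and IV;
\item the hyperplanes $\eta(\gamma)=0$, where $\gamma\neq\beta$ and $\alpha-\gamma$ are positive roots with $\langle\gamma,\alpha-\gamma\rangle=2$.
\end{itemize}
\end{defn}

Fix a generic $\theta$, and let $E$ be the exceptional divisor of $X:=X_\theta\to\M_\theta$. Each $\eta\in\Theta$ descends to a $\Q$-line bundle on $\M_\theta$, whose pullback to $X$ we denote by $L_\eta$.

\begin{thm}\label{thm:main}
Let $\alpha$ be of O'Grady type.
\begin{enumerate}
\item[\one] The extended linearisation map
\[
\Phi\colon\Theta\oplus\Q\longrightarrow N^1(X/Y),\qquad(\eta,t)\longmapsto L_\eta-tE,
\]
is an isomorphism.
\item[\two] It identifies $\cA$ with Namikawa's hyperplane arrangement for $Y$, and it identifies the divisorial hyperplanes with the mirrors of the Namikawa--Weyl group.
\item[\three] Let $R$ be the closure of the chamber of the divisorial hyperplanes that contains $(\theta,\epsilon)$ for $0<\epsilon\ll1$. Then $\Phi(R)=\Mov(X/Y)$, and the chambers of $\cA$ in $R$ are in bijection with the projective crepant resolutions of $Y$, up to isomorphism over $Y$.
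\end{enumerate}
\end{thm}

Note that $0$ is not a slope in type II. Thus a GIT wall need not extend to a wall of the movable cone in the direction of $E$.

\subsection{New crepant resolutions}
The blow-ups $X_\theta$ account only for the chambers in $R$ that have a facet on the hyperplane $t=0$. This leads to the following criterion.

\begin{cor}\label{cor:new}
The following are equivalent:
\begin{enumerate}
\item[\one] every projective crepant resolution of $Y$ is isomorphic over $Y$ to $X_\theta$ for some generic $\theta$;
\item[\two] $\beta$ is not the sum of a positive real root and an indivisible positive root.
\end{enumerate}
\end{cor}

For example, the Kronecker quiver with three arrows and $\alpha=(2,2)$ gives five projective crepant resolutions, of which two are of the form $X_\theta$. For a triangle with one doubled side and $\alpha=(2,2,2)$ there are $21$, of which three are of this form (see Example~\ref{exa:triangle}).

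\subsection{Methods and earlier work}
The comparison of GIT chambers with Mori chambers through the linearisation map was carried out for quiver varieties in \cite{BC,BCS}, and our \'etale-local analysis of a wall follows \cite{BC}. Two further inputs are needed here.

First, Kirwan surjectivity~\cite{MN} does not apply to a divisible dimension vector. We bound the Picard number of $X$ by a coefficient of the Kac polynomial, counting points as in Crawley-Boevey--Van den Bergh~\cite{CBV}. We then bound that coefficient using the formula of Hausel, Letellier and Rodriguez-Villegas~\cite{HLR2}.

Second, $t$ is not a stability parameter for $Q$. It does become one near any point whose local dimension vector has an entry equal to one, and this produces almost all of the slopes in \eqref{eqn:table}. To exclude further slopes, we realise four local models inside O'Grady's compact manifolds and use the classification of wall divisors by Mongardi--Onorati~\cite{MO} and Mongardi--Rapagnetta~\cite{MR}. For wall-crossing on the singular compact moduli spaces, see Meachan--Zhang~\cite{MZ}.

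\medskip
\noindent\textbf{Notation.} We work over $\C$, and we write line bundles additively. We put $p(\gamma):=1+\frac12\langle\gamma,\gamma\rangle$. A \emph{decomposition} of a vector is an expression for it as a sum of at least two positive roots.

\section{Background}

\subsection{Birational geometry of symplectic resolutions}\label{sec:bir}
In this subsection, $\pi\colon X\to Y$ is any projective symplectic resolution of a normal quasi-projective variety. Since $\pi$ is semismall~\cite{Kal}, each exceptional divisor dominates a codimension-two component $S$ of the singular locus of $Y$. A general transversal slice to $S$ is a Kleinian singularity, and $\pi$ restricts to its minimal resolution. The prime divisors over $S$ correspond to the monodromy orbits of exceptional curves in this surface. The degrees of $L\in\Pic(X)_\Q$ on these curves define a weight of an ADE root system, which we call a \emph{slice weight} of $L$.

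For a prime exceptional divisor $D$, let $s_D(L)=L+aD$, where $a$ is chosen so that the degrees on the curves of $D$ change sign. The involutions $s_D$ act on slice weights by elements of the ADE Weyl groups. They generate a finite group $W$, which for conical $Y$ is the Namikawa--Weyl group. Every $L$ has a unique $W$-translate $L^+$ whose slice weights are all dominant. Equivalently, $L^+-L$ is the unique exceptional $\Q$-divisor that replaces each slice weight by its dominant conjugate.

The class $L^+$ is movable over $Y$. Indeed, an $L^+$-minimal model programme over $Y$ exists by \cite{BCHM}. It changes nothing over the generic point of any $S$, so it contracts no divisor. Put
\[
Y(L):=\Proj_Y\bigoplus_{m}\pi_*\mathcal{O}_X(mL^+),
\]
where $m\geq0$ is sufficiently divisible. We call $L$ \emph{singular at $y\in Y$} if $Y(L)$ has a singular point over $y$, and \emph{singular} if this holds for some $y$.

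\begin{lem}\label{lem:models}
\begin{enumerate}
\item[\one] Whether $L$ is singular at $y$ depends only on the restriction of $(\pi,L)$ to an analytic neighbourhood of $y$.
\item[\two] The variety $Y(L)$ depends only on the restriction of $L$ to the smooth locus of $Y$ and on the dominant conjugates of its slice weights, and not otherwise on $X$.
\item[\three] Suppose that $\pi$ factors as $X\to Y_1\to Y$, where $Y_1$ is normal, projective and birational over $Y$. If $L_0$ is the pullback of a relatively ample class on $Y_1$, then $Y(L_0+\epsilon L)=Y_1(L)$ for $0<\epsilon\ll1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \one\ holds because $L^+-L$ is determined slice by slice. For \two, any two crepant resolutions agree in codimension one. Two classes $L^+$ with the same data differ by an exceptional divisor whose slice weights vanish, and such a divisor is zero. For \three, each slice weight of $L_0$ is dominant, and its stabiliser is generated by the reflections in the curves contracted to $Y_1$. Hence $(L_0+\epsilon L)^+=L_0+\epsilon L^+$, where the second $L^+$ is formed over $Y_1$. For small $\epsilon$, this class is ample on $Y_1(L)$ over $Y$.
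\end{proof}

\begin{thm}[Namikawa \cite{Na}; see also \cite{BPW}]\label{thm:Namikawa}
Suppose that $Y$ is conical. Then $\Pic(X)_\Q=H^2(X,\Q)=N^1(X/Y)$, and the singular classes form a finite union of rational hyperplanes. The cone $\Mov(X/Y)=\{L\mid L=L^+\}$ is a Weyl chamber for $W$. The assignment $L\mapsto Y(L)$ is a bijection from the chambers of the arrangement in $\Mov(X/Y)$ to the projective crepant resolutions of $Y$.
\end{thm}

This is \emph{Namikawa's arrangement}. One of its hyperplanes is a mirror of $W$ if and only if $Y(L)$ is singular in codimension two for general $L$ on it. Because of the contracting $\C^\times$-action, a singular class is singular at the vertex of $Y$.

\subsection{Quiver varieties}\label{sec:quivers}
We use the following facts from \cite{CB1,CB2,BS}. A $\theta$-stable module of dimension $\gamma$ over the preprojective algebra exists if and only if $\gamma$ is a positive root killed by $\theta$ and $p(\gamma)>\sum p(\gamma^{(j)})$ for every decomposition of $\gamma$ into roots killed by $\theta$. The set of such $\gamma$ is denoted $\Sigma_\theta$. A $\theta$-semistable module exists in every dimension that is a sum of positive roots killed by $\theta$.

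For $\alpha\in\Sigma_0$, each $\M_\theta$ is normal of dimension $2p(\alpha)$ and birational to $Y$, and its smooth locus is the stable locus. The stratum containing a polystable module $\bigoplus_jM_j^{\oplus n_j}$ has dimension $2\sum_jp(\dim M_j)$.

Let $y\in\M_{\theta_0}$ be such a module. Its \emph{local quiver} $Q'$ has one vertex for each $M_j$, and is determined up to orientation by requiring that $e_j\mapsto\dim M_j$ preserves $\langle-,-\rangle$. The vector $\alpha':=(n_j)$ lies in $\Sigma_0$ for $Q'$. For $\eta\in\Theta$, define $\eta'(e_j):=\eta(\dim M_j)$. If $\theta_0$ lies in the closure of the chamber of $\theta$, then $\M_\theta\to\M_{\theta_0}$ near $y$ is \'etale locally isomorphic to $\M'_{\theta'}\to\M'_0$ near the vertex \cite{CB2,BS,BC}. This isomorphism comes from a Luna slice, so it matches $L_\eta$ with $L_{\eta'}$.

We need two results from \cite{BCS}.

\begin{thm}[Bellamy--Craw--Schedler]\label{thm:BCS}
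\begin{enumerate}
\item[\one] If $\gamma,\gamma'$ are positive roots with $\langle\gamma,\gamma'\rangle>0$, then $\gamma+\gamma'$ is a root.
\item[\two] Suppose that $\alpha'\in\Sigma_0$ has an entry equal to one. For generic $\zeta$, the map $\xi\mapsto L_\xi$ is an isomorphism onto $N^1(\M'_\zeta/\M'_0)$. The class $L_\xi$ is singular if and only if $\xi(\gamma)=0$ for some decomposition $\alpha'=\gamma+\gamma'$ into two roots.
\end{enumerate}
\end{thm}

Loops at a vertex of dimension one are harmless in \two, since each contributes a factor $\C^2$.

\subsection{O'Grady's manifolds}\label{sec:OG}
Let $S$ be a K3 surface, and let $v=2w$ be a Mukai vector with $w^2=2$. For a $v$-generic polarisation $H$, let $\widetilde M\to M_H(v)$ be the blow-up of the singular locus, with exceptional class $\sigma$. Perego and Rapagnetta~\cite{PR} showed that $\sigma^2=-6$, that the classes pulled back from $M_H(v)$ form the lattice $w^\perp$, and that
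\begin{equation}\label{eqn:PR}
H^2(\widetilde M,\Z)=\big\{z+\tfrac b2\sigma\;\big|\;z\in(w^\perp)^*,\ b\in\Z,\ \text{and }b\text{ is even}\Leftrightarrow z\in w^\perp\big\},
\end{equation}
with $\sigma$ orthogonal to $w^\perp$. Algebraic classes in $w^\perp$ correspond to determinant line bundles.

If $S$ is an abelian surface, we let $\widetilde M$ be an Albanese fibre of the blow-up instead. In that case $H^2(\widetilde M,\Z)=w^\perp\oplus\Z\sigma$, where $2\sigma$ is the exceptional class and $\sigma^2=-2$.

A big and movable class on $\widetilde M$ is ample on some birational hyperk\"ahler model unless it is orthogonal to a \emph{wall divisor}. A primitive wall divisor has square $-2$, $-4$, $-6$ or $-24$ in the K3 case~\cite{MO}, and square $-2$ or $-4$ in the abelian case~\cite{MR}.

\begin{lem}\label{lem:compact}
Let $\pi\colon\widetilde M\to N$ be a birational morphism onto a normal projective variety. Every singular class $L$ is orthogonal to a primitive divisor class $D\in(\pi^*\Pic N)^\perp$ whose square is in the list above.
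\end{lem}
\begin{proof}
Let $L_0$ be the pullback of a general ample class on $N$. For small $\epsilon>0$, the class $L_0+\epsilon L^+$ is big and movable, and its ample model $N(L)$ is singular. So it is orthogonal to a wall divisor $D$. The walls are locally finite in the positive cone, so $D$ is orthogonal to both $L_0$ and $L^+$. As $L_0$ is general, $D$ is orthogonal to $\pi^*\Pic N$. Finally, the generators of $W$ are the reflections in the prime exceptional divisors, and these are integral isometries~\cite{Ma} that fix $\pi^*\Pic N$. A $W$-translate of $D$ therefore has the required properties.
\end{proof}

\section{The extended linearisation map}

From now on $\alpha=2\beta$ is of O'Grady type, so $p(\beta)=2$ and $p(\alpha)=5$. We have $\langle\beta,e_i\rangle\geq0$ for all $i$, since otherwise the reflection at $i$ would give a decomposition contradicting $\alpha\in\Sigma_0$. Thus $\beta$ is an imaginary root in the fundamental region. Conversely, if $\beta$ lies in the fundamental region and $p(\beta)=2$, then $2\beta\in\Sigma_0$ by \cite[Theorem~8.1]{CB1}.

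We call $\theta\in\Theta$ \emph{generic} if $\beta+\beta$ is the only decomposition of $\alpha$ into roots killed by $\theta$. For such $\theta$, the singular locus of $\M_\theta$ is the symmetric square of the smooth four-dimensional quiver variety of dimension vector $\beta$. The transversal singularity away from the diagonal is of type $A_1$, and $E$ is irreducible \cite{BS,LS}.

\subsection{Root planes}

\begin{lem}\label{lem:merge}
Consider a decomposition of $\beta$, or a decomposition of $\alpha$ other than $\beta+\beta$. By adding summands together, it can be turned into a decomposition into two roots, other than $\beta+\beta$, without decreasing the sum of the values of $p$.
\end{lem}
\begin{proof}
Write the decomposition as $\nu=\gamma^{(1)}+\dots+\gamma^{(m)}$ with $m\geq3$. Then
\[
p(\nu)=\sum_jp(\gamma^{(j)})-(m-1)+\sum_{j<k}\langle\gamma^{(j)},\gamma^{(k)}\rangle.
\]
We have $\sum_jp(\gamma^{(j)})\leq p(\nu)$ because $\alpha\in\Sigma_0$; for $\nu=\beta$, double the decomposition to see this. So two summands have positive pairing. Their sum is a root by Theorem~\ref{thm:BCS}\one, and merging them does not decrease $\sum_jp(\gamma^{(j)})$. The result can equal $\beta+\beta$ only if $m=3$ and one summand is $\beta$. In that case $\beta$ pairs positively with one of the other two summands, and we merge these instead. Now use induction on $m$.
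\end{proof}

It follows that the non-generic parameters form the union of the hyperplanes $P^\perp$, where $P$ runs over the root planes. It also follows that in type $0$ there is no decomposition of $\beta$ inside $P$.

\begin{lem}\label{lem:types}
Let $P$ be a root plane that is not of type $0$. There are positive roots $\gamma_1,\gamma_2\in P$ as in exactly one of the rows {\rm I--IV} of \eqref{eqn:table} such that:
\begin{enumerate}
\item[\one] every positive root in $P$ is of the form $a\gamma_1+b\gamma_2$ with $a,b\in\Z_{\geq0}$;
\item[\two] a nonzero vector of this form, whose coefficients are at most those of $\alpha$, is a root if and only if its square is at least $-2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\beta=\gamma+\gamma'$ with positive roots in $P$. Then $p(\gamma)+p(\gamma')\leq2$, and we may assume that $\langle\gamma,\beta\rangle\in\{0,1\}$.

If $\langle\gamma,\beta\rangle=0$, then $p(\gamma')=p(\gamma)+1$. So $\gamma$ is real, $\gamma'$ is isotropic and $\langle\gamma,\gamma'\rangle=2$. If $\gamma'$ is indivisible, we obtain type I. Otherwise $\gamma'$ is twice an isotropic root, and we obtain type III.

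If $\langle\gamma,\beta\rangle=1$, then $p(\gamma)=p(\gamma')$. If both roots are real, we obtain type II. Otherwise both are isotropic and $\langle\gamma,\gamma'\rangle=1$. If $\gamma-\gamma'$ is a root, say positive, then $\beta=2\gamma'+(\gamma-\gamma')$ gives type III. If not, we obtain type IV.

The vectors $\gamma_1,\gamma_2$ form a basis of $P\cap\Z^I$. Indeed, the discriminant is squarefree in types II--IV, and in type I the only proper even overlattice contains $\gamma_1/2$. If $ab<0$, then $a\gamma_1+b\gamma_2$ has square less than $-2$, except for $\pm(\gamma_1-\gamma_2)$ in type IV, which is not a root. This proves \one. It also shows that $P$ determines $\{\gamma_1,\gamma_2\}$, and hence the type.

For \two, every root has square at least $-2$. Conversely, the pairs $(a,b)$ with square at least $-2$ in the given range are $(a,0)$, $(a,1)$, $(1,2)$, $(2,2)$ in type I; $(1,0)$, $(0,1)$, $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$ in type II; $(a,0)$, $(a,1)$ and $(a,2)$ with $a\geq2$ in type III; and all pairs in type IV. Each is obtained from $\gamma_1,\gamma_2$ by reflecting in real roots, taking multiples of imaginary roots, and applying Theorem~\ref{thm:BCS}\one.
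\end{proof}

\subsection{Independence of the GIT chamber}
Consider a codimension-two stratum of $Y$, so that $\sum_jp(\dim M_j)=4$. Since $\sum_jn_jp(\dim M_j)<5$, the local quiver has loops only at vertices of dimension one. After deleting these loops we have $\alpha'\in\Sigma_0$ and $p(\alpha')=1$. The resulting quiver is therefore extended Dynkin, with minimal imaginary root $\alpha'$. Let $(-,-)$ be its Cartan form. Its real roots modulo $\alpha'$ form the root system of the slice.

Let $\pm\rho_1,\dots,\pm\rho_k$ be the roots of the slice that are killed by $\eta'$ for all $\eta\in\Theta$. They are precisely the roots killed by $\theta'$ for generic $\theta$. The $\rho_i$ are mutually orthogonal, because the codimension-two singularities of $\M_\theta$ have type $A_1$.

\begin{lem}\label{lem:weights}
The weight of $L_\eta-tE$ on this slice is conjugate under the Weyl group to
\begin{equation}\label{eqn:weight}
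\eta'+t\sum_{i=1}^k(\rho_i,-).
\end{equation}
Consequently $Y(\eta,t):=Y(L_\eta-tE)$ does not depend on the choice of generic $\theta$, and $Y(\eta,t)=Y(\eta,-t)$.
\end{lem}
\begin{proof}
Over the slice, $X_\theta$ is the minimal resolution $\M'_\zeta$, where $\zeta$ is generic and close to $\theta'$. By Kronheimer's construction~\cite{Kr}, the exceptional curves correspond to the simple roots of the positive system defined by $\zeta$, and $L_\eta$ has weight $\eta'$. Different choices of $\zeta$ are related by the Weyl group. The divisor $E$ restricts to the sum of the curves corresponding to the $\pm\rho_i$. This gives \eqref{eqn:weight} up to the signs of the $\rho_i$. The signs can be changed independently by the reflections in the $\rho_i$, which fix $\eta'$.

The restriction of $L_\eta-tE$ to the smooth locus of $Y$ is independent of $\theta$ and $t$, so the last statement follows from Lemma~\ref{lem:models}\two.
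\end{proof}

Let $\mathcal{S}\subset\Theta\oplus\Q$ be the set of pairs $(\eta,t)$ for which $Y(\eta,t)$ is singular. The class $L_\theta-\epsilon E$ is ample on $X_\theta$, so Theorem~\ref{thm:Namikawa} shows that $\mathcal{S}$ is a finite union of hyperplanes. It contains $\{t=0\}$, since $Y(\theta,0)=\M_\theta$ for generic $\theta$.

\subsection{The Picard number}
Let $A_\gamma(q)$ denote the number of absolutely indecomposable representations of $Q$ of dimension $\gamma$ over $\F_q$. For a root $\gamma$, this is a monic polynomial of degree $p(\gamma)$ \cite{Kac}. Write $A_\alpha(q)=q^5+aq^4+\cdots$.

\begin{lem}\label{lem:Kac}
We have $a\leq\dim\Theta$.
\end{lem}
\begin{proof}
Let $T\subset G$ be a maximal torus, with Lie algebra $\mathfrak t$ and Weyl group $\mathfrak S=\prod_i\mathfrak S_{\alpha_i}$. Let $N$ be the number of positive roots of $G$. For generic $\xi\in\mathfrak t^*$, the variety $V_\xi:=\mu^{-1}(\xi)/T$ is smooth of dimension $2d$, where $d=5+N$. It is a quiver variety for the quiver obtained from $Q$ by attaching a leg with dimensions $\alpha_i-1,\dots,1$ to each vertex $i$.

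The cohomology of $V_\xi$ is canonically independent of $\xi$, so $\mathfrak S$ acts on it. By \cite[Theorem~1.4]{HLR2},
\[
A_\alpha(q)=\sum_i\dim H^{2i}_c(V_\xi,\C)_{\mathrm{sgn}}\;q^{i-d},
\]
where the subscript denotes the sign-isotypic part. Poincar\'e duality gives $a=\dim H^{2N+2}(V_\xi,\C)_{\mathrm{sgn}}$.

The cohomology of $V_\xi$ is generated by the Chern classes of tautological bundles \cite{MN}. All of these bundles are associated to the $T$-bundle $\mu^{-1}(\xi)\to V_\xi$. So the $\mathfrak S$-equivariant map $\C[\mathfrak t]\to H^*(V_\xi,\C)$ is surjective. An anti-invariant polynomial of degree $N+1$ is the product of the positive roots of $G$ with an invariant linear form. The invariant linear forms make up $\Theta\otimes\C$, and the result follows.
\end{proof}

\begin{prop}\label{prop:Picard}
We have $\dim N^1(X/Y)\leq\dim\Theta+1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Kac}, it suffices to show that $b_2(X)\leq a+1$. Choose $\theta$ in its chamber to be integral, with $\theta(\gamma)\neq0$ for all $0<\gamma<\alpha$ other than $\beta$. Let $\lambda\in\mathfrak g^*$ be the differential of the character $\theta$.

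We first deform $X$. Consider the family $\mu^{-1}(\C\lambda)\git_\theta\,G\to\C$. The functional $\lambda$ vanishes on the Lie algebra of the stabiliser of every polystable point. By the symplectic slice theorem~\cite{Lo}, the family is therefore locally analytically a product. Blowing up the reduced singular locus gives a smooth family $\mathcal X\to\C$ with central fibre $X$. Its fibre $X_\lambda$ over $1$ is the blow-up of $Z\git G$, where $Z:=\mu^{-1}(\lambda)$.

The scaling action makes $\mathcal X\to\C$ equivariant, and $\mathcal X$ is projective over an affine cone. Hence both $H^*(X)$ and $H^*(X_\lambda)$ are isomorphic to $H^*(\mathcal X)$ by restriction \cite[Appendix~B]{HLR1}. In particular, $H^1(X_\lambda)=0$, and $H^2(X_\lambda)$ is pure of type $(1,1)$, so it is spanned by divisor classes. Spread everything out and reduce modulo a large prime. For all powers $q$ of a suitable power of that prime, the Weil conjectures give
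\begin{equation}\label{eqn:count1}
|X_\lambda(\F_q)|=q^{10}+b_2(X)\,q^9+O(q^{17/2}).
\end{equation}

Next we count the points of $Z$ as in \cite{CBV}. By \cite[Theorem~3.3]{CB1}, a representation $x$ of $Q$ lifts to $Z$ if and only if $\lambda$ kills the dimension vector of each summand of $x$ over $\overline{\F}_q$. The lifts then form an affine space of dimension $\dim\Ext^1(x,x)=\dim\End(x)+4$. Summing over the isomorphism classes that lift, we get
\[
\frac{|Z(\F_q)|}{|G(\F_q)|}=(q-1)\,q^4\sum_{[x]}\frac{|\End(x)|}{|\Aut(x)|}.
\]
The absolutely indecomposable classes contribute $q^5A_\alpha(q)$. The others split over $\overline{\F}_q$ into two indecomposables of dimension $\beta$. There are $\frac12\big(A_\beta(q)^2+A_\beta(q^2)\big)=q^4+O(q^3)$ of these, and each has $|\End(x)|/|\Aut(x)|=1+O(q^{-1})$. Therefore
\begin{equation}\label{eqn:count2}
|Z(\F_q)|/|G(\F_q)|=q^{10}+(a+1)q^9+O(q^8).
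\end{equation}

Let $Z^s\subset Z$ be the simple locus, on which $G$ acts freely. Two distinct simple modules of dimension $\beta$ have a two-dimensional space of extensions. Their nonsplit extensions sweep out an irreducible subset of $Z\setminus Z^s$ of dimension $\dim G+9$. On the other hand, $X_\lambda$ is the disjoint union of $Z^s/G$ and an irreducible divisor. The Lang--Weil estimate and \eqref{eqn:count2} now give $|X_\lambda(\F_q)|\leq q^{10}+(a+1)q^9+O(q^{17/2})$. Comparing with \eqref{eqn:count1} completes the proof.
\end{proof}

\section{Four quivers with two vertices}

Each of the rows I--IV of \eqref{eqn:table} defines a quiver with two vertices whose coordinate vectors are $\gamma_1,\gamma_2$. It has $\langle\gamma_1,\gamma_2\rangle$ arrows between the vertices, and one loop at each isotropic vertex. The vector $\alpha=2\beta$ is of O'Grady type for this quiver. Throughout this section $Q$ is one of these four quivers, and $u:=\eta(\gamma_1)$ is the coordinate on the line $\Theta$.

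\begin{prop}\label{prop:two}
The set $\mathcal S$ is the union of the line $t=0$ and the lines $u=ct$, where $c$ runs over the slopes in \eqref{eqn:table}. The mirrors are $t=0$ and $u=0$ in type {\rm I}, the line $t=0$ in type {\rm II}, and all of the lines in types {\rm III} and {\rm IV}.
\end{prop}

\subsection{Constructing the walls}

\begin{lem}\label{lem:lower}
In types {\rm I}, {\rm III} and {\rm IV}, the set $\mathcal S$ contains the lines of Proposition~\ref{prop:two}, and in the last two types they are mirrors. In type {\rm II}, it contains the lines $t=0$, $u=\pm t$ and $u=\pm mt$ for some $m\geq3$.
\end{lem}
\begin{proof}
In each case we choose a point $y\in Y$ whose local dimension vector has an entry equal to one. Near the fibre over $y$, the variety $\M_\theta$ has only transversal $A_1$ singularities. So $X$ is locally $\M'_\zeta$ for a generic $\zeta$ close to $\theta'$. By Theorem~\ref{thm:BCS}\two, we have $-E=L_r$ locally, for a unique parameter $r$ for $Q'$. Moreover, $L_\eta-tE$ is singular at $y$ whenever $\xi:=\eta'+tr$ kills a summand of a decomposition of $\alpha'$ into two roots. We name the vertices of $Q'$ after the corresponding simple modules.

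\emph{Type III.} Let $y=T_1\oplus\dots\oplus T_4\oplus S^{\oplus2}$, where the $T_i$ are distinct of dimension $\gamma_1$ and $S$ has dimension $\gamma_2$. This point lies on a codimension-two stratum of type $D_4$. Here $\eta'(T_i)=u$ and $\eta'(S)=-2u$, and the roots $\rho_i$ are $S+T_1+T_j$ for $j=2,3,4$. By \eqref{eqn:weight} we may take $r=(3,-1,-1,-1;0)$. The values of $\xi$ on the roots
\[
T_1,\quad T_j,\quad S,\quad S+T_1,\quad S+T_j,\quad S+T_1+T_j
\]
are $u+3t$, $u-t$, $-2u$, $3t-u$, $-u-t$ and $2t$. This gives six mirrors.

\emph{Type IV.} Let $y=T_1\oplus\dots\oplus T_4$ with distinct summands of dimensions $\gamma_1,\gamma_2,\gamma_1,\gamma_2$. This point lies on a codimension-two stratum of type $A_3$. Here $\eta'=(u,-u,u,-u)$, and the roots $\rho_i$ are $T_1+T_2$ and $T_2+T_3$. So we may take $r=(0,2,0,-2)$. The values of $\xi$ on $T_1$, $T_2$, $T_4$ and $T_1+T_2$ are $u$, $2t-u$, $-2t-u$ and $2t$. This gives four mirrors.

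\emph{Type I.} Let $y=T_1\oplus T_2\oplus S^{\oplus2}$, where the $T_i$ are distinct of dimension $\gamma_1$ and $S$ has dimension $\gamma_2$. Then $S$ is joined to each $T_i$ by two arrows, and $\eta'=(u,u;-u)$. The decompositions $S+(T_1+T_2+S)$ and $(T_1+S)+(T_2+S)$ give codimension-two strata of type $A_1$. The divisor $E$ lies over the second of these, so $r(S)=0$ and $r(T_1+S)=\pm2$. Thus $r=\pm(2,-2;0)$. These two decompositions give the lines $u=0$ and $t=0$. The decompositions $T_1+(T_2+2S)$ and $T_2+(T_1+2S)$ give $u=\pm2t$.

\emph{Type II.} Let $y=S_1\oplus S_2\oplus N$ with summands of dimensions $\gamma_1,\gamma_2,\beta$. The local quiver has three arrows between $S_1$ and $S_2$, and one between $N$ and each $S_i$. We have $\eta'=(u,-u,0)$. The only codimension-two stratum comes from $(S_1+S_2)+N$, so $E$ is the only exceptional divisor and $r(N)=\pm2$. The symmetry that exchanges $S_1$ and $S_2$ preserves $E$ and the sign of $\zeta(N)$, so it fixes $r$. Hence $r=\pm(1,1,-2)$, and we obtain the lines $t=0$ and $u=\pm t$.

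For the last two lines in type II, normalise so that $\theta(\gamma_1)=1$. The variety $\M_\theta$ contains the moduli space of representations in which the three arrows in one direction vanish. The map $(A,B,C)\mapsto\det(xA+yB+zC)$ identifies this space with the $\PP^5$ of plane conics, and it identifies $L_\theta$ with $\mathcal O(1)$. The strictly semistable points are the singular conics, which form a cubic hypersurface. The strict transform $\ell\subset X$ of a general line therefore has $L_\theta\cdot\ell=1$ and $E\cdot\ell\geq3$. It follows that $L_\theta-tE$ reaches the boundary of the ample cone at $t=1/m$ for some $m\geq3$. So $\mathcal S$ contains the line $u=mt$. Exchanging the two vertices gives the line $u=-mt$.
\end{proof}

\subsection{Excluding further walls}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The set $\mathcal S$ is invariant under translation by $\ker\Phi$, and it contains two distinct lines by Lemma~\ref{lem:lower}. So $\Phi$ is injective, and it is an isomorphism by Proposition~\ref{prop:Picard}.

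We now realise $X\to Y$ inside a compact moduli space. Choose a surface $S$ whose N\'eron--Severi lattice has a basis of smooth curves $C_1,C_2$ with $C_i\cdot C_j=\langle\gamma_i,\gamma_j\rangle$. In type IV, take a product of two non-isogenous elliptic curves. In types I--III, take a K3 surface with this lattice. Here no vector of square $-2$ has coordinates of opposite signs. So we may arrange that the basis vectors span the effective cone, in which case they are represented by smooth rational or elliptic curves.

Let $H_0$ be ample, and let $F_i$ be a line bundle on $C_i$ with $\chi(F_i)=H_0\cdot C_i$. Write $v_i$ for its Mukai vector. The sheaf $F:=F_1^{\oplus\alpha_1}\oplus F_2^{\oplus\alpha_2}$ is $H_0$-polystable, its Mukai vector is $v=2w$ with $w^2=2$, and its Ext-quiver is the double of $Q$. Choose a $v$-generic $H$ close to $H_0$ and not proportional to it.

The derived endomorphism algebra of $F$ is formal \cite{BZ,BMM}. By \cite{AS,To}, the morphism $M_H(v)\to M_{H_0}(v)$ near $[F]$ is then analytically isomorphic to $\M_\theta\to Y$ near the vertex, for some $\theta\neq0$. Let $\widetilde M$ be as in Section~\ref{sec:OG}, and let $N$ be the normalisation of its image in $M_{H_0}(v)$. In types I--III, the germ of $\widetilde M\to N$ over $[F]$ is that of $X\to Y$. In type IV we use the Albanese fibre through $[F]$. Translating and twisting sheaves trivialises the Albanese fibration after an \'etale base change, so the same statement holds up to a factor $\C^4$.

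Let $x$ generate $w^\perp\cap(\Z v_1+\Z v_2)$. Every stable factor of a sheaf in $M_{H_0}(v)$ has Mukai vector in $\Z v_1+\Z v_2$. So the determinant classes of the algebraic vectors orthogonal to $v_1$ and $v_2$ descend to $N$, up to a multiple. The orthogonal complement of $\Pic(N)$ in $\Pic(\widetilde M)_\Q$ is therefore contained in $\Q x+\Q\sigma$, and $N^1(\widetilde M/N)$ has dimension at most two.

The exceptional divisor restricts to $E$, and an ample class on $M_H(v)$ restricts to a nonzero multiple of $L_\theta$. Thus restriction to the germ gives an isomorphism
\[
\Q x+\Q\sigma\cong N^1(\widetilde M/N)\longrightarrow N^1(X/Y)
\]
that sends $\Q x$ to the line $t=0$ and $\Q\sigma$ to the line $u=0$. By Lemmas~\ref{lem:models}\one\ and~\ref{lem:compact}, each line of $\mathcal S$ is orthogonal to a primitive integral class $D\in\Q x+\Q\sigma$ with one of the listed squares.

The lattice $\Z v_1+\Z v_2$ is primitive in the unimodular Mukai lattice. Hence $x/2\in(w^\perp)^*$ if and only if $x+w$ is divisible by two in $\Z v_1+\Z v_2$. Using \eqref{eqn:PR} and its abelian analogue, we obtain the following list.
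\[
\begin{array}{c|c|c|c|l}
\text{type}&x&x^2&\text{integral classes}&\text{possible }D\text{, up to sign}\\ \hline
\mathrm{I}&v_2&-2&ax+b\sigma&\sigma,\ x,\ 3x\pm\sigma\\
\mathrm{II}&v_1-v_2&-10&\frac12(ax+b\sigma),\ a\equiv b\ (2)&\sigma,\ \frac12(x\pm\sigma),\ \frac12(3x\pm\sigma)\\
\mathrm{III}&v_2&-2&\frac12(ax+b\sigma),\ a\equiv b\ (2)&\sigma,\ x,\ \frac12(x\pm\sigma),\ \frac12(3x\pm\sigma)\\
\mathrm{IV}&v_1-v_2&-2&ax+b\sigma&\sigma,\ x,\ x\pm\sigma
\end{array}
\]
So $\mathcal S$ has at most $4$, $5$, $6$ and $4$ lines respectively, and Lemma~\ref{lem:lower} has found all of them. In type II, the slopes of the lines orthogonal to $x+\sigma$ and $3x+\sigma$ differ by a factor of three, which forces $m=3$.

It remains to identify the mirrors in types I and II. In type I, the dimension vectors of simple modules below $\alpha$ are $\gamma_1$, $\gamma_2$, $\beta$ and $2\gamma_1+\gamma_2$. The codimension-two strata are thus given by $\beta+\beta$ and $\gamma_2+(2\gamma_1+\gamma_2)$. Both have type $A_1$, with slice weights $\pm2t$ and $\pm u$. In type II, the dimension vectors are $\gamma_1$, $\gamma_2$ and $\beta$, so the only codimension-two stratum is given by $\beta+\beta$.
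\end{proof}

\section{Birational geometry}

\subsection{Proofs of the main results}
We return to an arbitrary quiver.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\mathcal S$ is the union of the hyperplanes of $\cA$. If $\theta$ is generic, then $Y(\theta,\pm\epsilon)=X_\theta$ is smooth. Thus $\{t=0\}$ is the only hyperplane of $\mathcal S$ through $(\theta,0)$, because the same holds for all nearby generic parameters. Every other hyperplane of $\mathcal S$ therefore meets $\{t=0\}$ in $P^\perp$ for some root plane $P$.

Fix $P$, and let $\theta_0\in P^\perp$ be general. By Lemma~\ref{lem:weights}, we may compute $\mathcal S$ using either GIT chamber adjacent to $\theta_0$. By Lemma~\ref{lem:models}\three, the pair $(\eta,t)$ lies on a hyperplane of $\mathcal S$ containing $P^\perp$ if and only if $L_\eta-tE$ is singular for the resolution $X\to\M_{\theta_0}$. There are two cases.

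Suppose that $P$ has type I, II, III or IV, and let $Y_P$ be the cone for the corresponding quiver with two vertices. By Lemma~\ref{lem:types}, the decompositions of $\alpha$ and of its summands inside $P$ are the same as for that quiver. So the same representation types occur in $\M_{\theta_0}$ and in $Y_P$, with the same local quivers and the same restricted parameters. By Section~\ref{sec:quivers} and Lemma~\ref{lem:models}\one, the hyperplanes containing $P^\perp$, and the mirrors among them, are those of Proposition~\ref{prop:two}.

Suppose that $P$ has type $0$, and let $y$ be a singular point of $\M_{\theta_0}$. If the summands of $y$ have dimension $\beta$, then $\eta'=0$ for all $\eta$. In this case $L_\eta-tE$ is singular at $y$ exactly when $t=0$. Otherwise, no partial sum of the summands has dimension $\beta$, since $\beta$ has no decomposition in $P$. Such points $y$ exist by the definition of a root plane. For either adjacent chamber, $\M_\theta$ is then smooth over $y$, and $E$ does not meet the fibre. So $L_\eta-tE$ is singular at $y$ exactly when $\eta(\gamma_1)=0$.

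In type $0$, the hyperplane $\eta(\gamma_1)=0$ is a mirror if and only if some point of the second kind lies on a stratum of codimension two. Such a stratum gives a decomposition of $\alpha$ in $P$, other than $\beta+\beta$, on which the values of $p$ sum to $4$. Conversely, any such decomposition can be refined into elements of $\Sigma_{\theta_0}$ without decreasing this sum, and so gives a stratum of codimension two. By Lemma~\ref{lem:merge}, we may assume that the decomposition is $\gamma+\gamma'$, and then the condition reads $\langle\gamma,\gamma'\rangle=2$. A decomposition with this property also exists in types I, III and IV, and not in type II. This proves that $\mathcal S$ is given by $\cA$, with mirrors as in Definition~\ref{def:A}.

Now let $(\eta,t)\in\ker\Phi$. Translation by any multiple of this vector preserves $\mathcal S$, so the vector lies on every hyperplane of $\cA$. Hence $t=0$ and $\eta$ lies on every GIT wall. Then both $\eta$ and $-\eta$ lie in the closure of the chamber of $\theta$, so $\eta$ vanishes on every submodule of every $\theta$-semistable module. Apply this to a module lying over the vertex of $Y$. Its composition factors include a module of dimension $e_i$ for every $i$, so $\eta=0$.

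Thus $\Phi$ is injective, and Proposition~\ref{prop:Picard} gives \one. Parts \two\ and \three\ now follow from Theorem~\ref{thm:Namikawa}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:new}]
We claim that the resolutions $X_\theta$ correspond to the chambers in $R$ that have a facet on $t=0$. Since $Y(\theta,\epsilon)=X_\theta$, every such chamber gives some $X_\theta$.

For the converse, suppose that a wall $P^\perp$ lies on a mirror other than $t=0$. The mirrors containing $P^\perp$ are those of a dihedral group. There are two, four or six of them, and $\eta(\gamma_1)=0$ is the one halfway round from $t=0$. So the reflection in $\eta(\gamma_1)=0$ preserves the half-space $t>0$. The group generated by these reflections moves any generic $\theta$ into the facet $R\cap\{t=0\}$, and it does not change $Y(\theta,\epsilon)$. This proves the claim.

By the proof of Lemma~\ref{lem:types}, condition \two\ says that no root plane has type I or II. If it holds, then every hyperplane meeting the interior of $R$ has the form $\eta(\gamma_1)=0$. Moreover, $R$ is cut out by $t\geq0$ and by inequalities $\pm\eta(\gamma_1)\geq ct$ with $c\geq0$. Decreasing $t$ towards zero therefore never leaves a chamber in $R$. So every such chamber has a facet on $t=0$.

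Suppose instead that $P$ has type I or II. Choose $\theta$ in a chamber adjacent to $P^\perp$, with $\theta(\gamma_1)>0$. By Proposition~\ref{prop:two}, the cone $R$ contains a chamber on which $0<\eta(\gamma_1)<2t$ in type I, or on which $|\eta(\gamma_1)|<t$ in type II. The closure of this chamber meets $t=0$ inside $P^\perp$, so it has no facet there.
\end{proof}

\subsection{Examples}
For the quivers with two vertices of types I, II, III and IV, Proposition~\ref{prop:two} gives $2$, $5$, $1$ and $1$ projective crepant resolutions. The Namikawa--Weyl groups have types $A_1\times A_1$, $A_1$, $G_2$ and $B_2$.

\begin{example}\label{exa:triangle}
Let $Q$ have vertices $1,2,3$, with two arrows between $1$ and $2$ and one arrow joining $3$ to each of them. Take $\beta=(1,1,1)$. The root planes are $\Q\beta+\Q e_i$. They have type II for $i=1,2$, and type I for $i=3$. Since $\eta_3=-\eta_1-\eta_2$, the arrangement $\cA$ meets the affine plane $t=1$ in the eleven lines
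\[
\eta_1\in\{\pm1,\pm3\},\qquad\eta_2\in\{\pm1,\pm3\},\qquad\eta_1+\eta_2\in\{0,\pm2\}.
\]
These have ten triple points and ten double points, so they cut the plane into $42$ regions. The mirrors are $t=0$ and $\eta_3=0$. Hence $Y$ has $21$ projective crepant resolutions. The six GIT chambers account for three of them.
\end{example}

\begin{example}
Let $Q$ be a path with three vertices and a loop at each of the two ends, which we label $1$ and $2$. Take $\beta=(1,1,1)$. There are two root planes of type IV and two of type $0$. The hyperplanes are
\[
t=0,\qquad\eta_i=0,\qquad\eta_i=\pm2t,\qquad\eta_1=\pm\eta_2\qquad(i=1,2),
\]
and all of them are divisorial. In the coordinates $(\eta_1,\eta_2,2t)$ this is the reflection arrangement of type $B_3$. So $Y$ has a unique projective crepant resolution.
\end{example}

\end{document}
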